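\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ic}{\mathcal{I}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title[N\'eron-Severi group without monodromy]
{The N\'eron-Severi group of a hypersurface containing a subscheme, without monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Di Gennaro and Franco found a basis of the intermediate N\'eron-Severi group of a very general hypersurface containing a given subscheme of a smooth complete intersection of odd dimension. We give a short proof of their result. A sum of squares gives the generators over $\bQ$, and explicit spheres show that they form a basis over $\bZ$.

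\bigskip\noindent {\it Keywords}: Noether-Lefschetz Theory, N\'eron-Severi group, Chow groups, Vanishing spheres.

\medskip\noindent {\it MSC2020}\,: 14C25, 14C15, 14C30, 14M10.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex projective variety $X$ of dimension $m=2r$, let $NS_r(X)\subseteq H_m(X;\bZ)$ be the group generated by the classes of the $r$-dimensional subvarieties. The Noether-Lefschetz Theorem \cite{Del} says that for a very general hypersurface $X\subset\Ps^{m+1}$, whose middle cohomology is not of pure type $(r,r)$, the linear section $H_X^r$ generates this group. If $X$ is required to contain a fixed subscheme, new classes appear. For surfaces in $\Ps^3$ they were determined by Lopez \cite{Lopez} and by Brevik and Nollet \cite{BN}, and in higher dimension by Di Gennaro and Franco \cite{DGF2}. The purpose of this note is to give a simpler proof of the two results announced in \cite{DGF2}.

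Throughout, $Y\subseteq\Ps^N$ is a smooth complex complete intersection of dimension $m+1=2r+1\geq 3$. As usual in this subject, the general divisor of \cite{DGF2} is to be understood as {\it very general}, i.e. chosen outside a countable union of proper closed subsets of its linear system.

\begin{theorem}[\cite{DGF2}, Theorem 1.1]\label{thm1}
Let $Z\subset Y$ be a closed subscheme lying on smooth divisors of every sufficiently large degree, and let $Z_1,\dots,Z_\rho$ ($\rho\geq 0$) be its irreducible components of dimension $r$. Suppose that $\ic_{Z,Y}(\delta)$ is globally generated, with $\delta\geq 1$, and that $d\geq\delta+1$. Let $X\in|H^0(Y,\ic_{Z,Y}(d))|$ be very general. If $h^{i,m-i}(X)\neq 0$ for some $i\neq r$, then $NS_r(X)$ is free of rank $\rho+1$, with basis $H_X^r,Z_1,\dots,Z_\rho$.
\end{theorem}

\begin{theorem}[\cite{DGF2}, Theorem 1.2]\label{thm2}
Let $G_0,G_1,\dots,G_r$ be a regular sequence of smooth divisors in $Y$, of degrees $d>k_1>\dots>k_r\geq 1$, and let $Z$ be a closed subscheme of their intersection. Let $X\in|H^0(Y,\ic_{Z,Y}(d))|$ be very general, and let $C_1,\dots,C_\omega$ be the irreducible components of $X\cap G_1\cap\dots\cap G_r$, in any order. If $h^{i,m-i}(X)\neq 0$ for some $i\neq r$, then $NS_r(X)$ is free of rank $\omega$, with basis $H_X^r,C_1,\dots,C_{\omega-1}$.
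\end{theorem}

\noindent One recovers the wording of \cite{DGF2} by listing first the $r$-dimensional components of $Z$.

The proof in \cite{DGF2} starts from the irreducibility of a monodromy representation. This is the main result of \cite{DGF1}, which improves a theorem of Otwinowska and Saito \cite{OS} and uses Deligne's semisimplicity theorem (for smooth $Z$ there is a short argument of Voisin, see \cite{OS}, 1.6). The passage from $\bQ$ to $\bZ$ then requires Milnor fibrations, a semistable degeneration, the decomposition theorem, and an induction on the dimension. The later papers \cite{DGF3} and \cite{DGF4} allow any smooth projective $Y$. They keep the irreducibility theorem and the induction, and add the Lefschetz theorem with singularities.

We need none of these tools, and we neither use nor reprove the monodromy statements. Our argument has two independent steps.

The first step works over $\bQ$ (Lemma \ref{rational}). Let $V$ be the orthogonal complement of the expected generators, and let $S_1,\dots,S_n$ be the Galois conjugates of an $r$-dimensional subvariety of the generic divisor. Up to terms which do not see $V$, the cycle $\sum S_j\times S_j$ is a multiple of the diagonal. This gives
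$$
\textstyle\sum_j (v\cdot S_j)^2=\lambda\,(v\cdot v)\qquad\text{for all } v\in V\otimes\bC .
$$
The assumption on the Hodge numbers forces $\lambda=0$, so for rational $v$ every square vanishes. The second step passes to $\bZ$. For each component in the proposed basis we write down a smooth divisor containing a sphere which meets that component once, and which misses the other ones and a hyperplane. This gives at the same time the independence of the generators and the integrality of the coefficients.

Several ingredients are borrowed. The description of the cycles on the square of the generic divisor comes from Voisin's spreading method \cite{Voisin} and from the stratification argument of Fu, Laterveer and Vial (\cite{FLV}, \S 2.1). Controlling the vanishing cohomology by means of tuples of points is also the idea behind Katz's computation of moments \cite{Katz}. The spheres are Lefschetz's vanishing spheres \cite{La} in Theorem \ref{thm1}, and a version of Donaldson's matching spheres (see \cite{Seidel}) in Theorem \ref{thm2}. We have not found the sum of squares argument, or this use of the spheres, in the literature.

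\section{Preliminaries}

\begin{notations}\label{not}
(i) A {\it form} of degree $k$ is a section of $\oc_Y(k)$. For a smooth divisor $X\in|H^0(Y,\oc_Y(d))|$ we identify $H_m(X;\bZ)$ with $H^m(X;\bZ)$, and we denote the intersection pairing by a dot. By the Lefschetz Hyperplane Theorem, $H^m(Y;\bQ)$ is spanned by $H_Y^r$, the group $H^m(X;\bZ)$ is torsion free, and $H_m(X;\bZ)\to H_m(\Ps^N;\bZ)$ is onto. In particular there is $\gamma_0\in H_m(X;\bZ)$ with $\gamma_0\cdot H_X^r=1$.

(ii) We denote Chow groups by $A_*$, or by $A^*$ when graded by codimension. We use two facts, valid over any field (\cite{Fulton}, Propositions 1.8 and 1.9). If $W$ is closed in $M$, then $A_n(W)\to A_n(M)\to A_n(M\setminus W)\to 0$ is exact. If $\mathcal V\to M$ is a vector bundle, then the pull-back $A^n(M)\to A^n(\mathcal V)$ is onto.

(iii) On $\bC\times\bC^r\times\bC^r$ we use coordinates $(s,x,y)$, and we put
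$$
q:=s^2-1+\sum_{l=1}^r x_ly_l,\qquad
\Sigma:=\{s\in\bR,\ x=\bar y,\ s^2+|y|^2=1\}.
$$
Thus $\Sigma$ is an $m$-sphere contained in $\{q=0\}$. The map $y:\Sigma\to\bC^r$ vanishes only at the poles $(\pm1,0,0)$. These zeros are nondegenerate, i.e. the differential is bijective there.
\end{notations}

\begin{lemma}\label{rational}
Let $Z\subset Y$ be a closed subscheme, and let $T\subset Y$ be the common zero set of some forms of degrees $<d$ vanishing on $Z$. Let $X\in|H^0(Y,\ic_{Z,Y}(d))|$ be very general. Suppose that $X$ is smooth, that $\Delta:=X\cap T$ has dimension $\leq r$, and that $h^{i,m-i}(X)\neq0$ for some $i\neq r$. Then $NS_r(X)\otimes\bQ$ is spanned by $H^r_X$ and by the $r$-dimensional components of $\Delta$.
\end{lemma}

\begin{proof}
Put $E:=H^0(Y,\ic_{Z,Y}(d))$. Choose a countable algebraically closed field $K_0\subset\bC$ over which $Y$, $T$ and a basis of $E$ are defined. Since $X$ is very general, it has an equation whose coordinates in this basis are algebraically independent over $K_0$. They generate a field $K\subset\bC$, which we identify with the function field of the affine space $E$ over $K_0$. Then $X$ is obtained from the generic divisor $X_K$ by extension of scalars.

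Let $\Omega\subset Y\times Y$ be the open set of pairs of distinct points of $Y\setminus T$. Any $(p,p')\in\Omega$ imposes two independent conditions on $E$. Indeed, one of the forms defining $T$ is nonzero at $p$, and we may multiply it by a form of positive degree which vanishes at $p'$ and not at $p$; the same holds with $p$ and $p'$ exchanged. Therefore
$$
\mathcal V:=\{(f,p,p')\in E\times\Omega\ :\ f(p)=f(p')=0\}
$$
is a vector bundle over $\Omega$. The generic fibre of $\mathcal V\to E$ is $(X_K\times X_K)\cap\Omega_K$. Working over $K_0$, consider the pull-backs
$$
A^m(Y\times Y)\to A^m(\Omega)\to A^m(\mathcal V)\to A^m\big((X_K\times X_K)\cap\Omega_K\big).
$$
The first and the last are onto, as one sees by taking closures, and so is the middle one by Notations \ref{not}, (ii). The complement of $\Omega$ in $X\times X$ is the union of the diagonal, of $\Delta\times X$ and of $X\times\Delta$. Hence, by the exact sequence in Notations \ref{not}, (ii), every $m$-cycle $\Theta$ on $X\times X$ which is defined over $K$ satisfies a rational equivalence
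\begin{equation}\label{dec}
\Theta\ \sim\ \lambda\,\mathrm{Diag}_X+\xi|_{X\times X}+\Theta_1+\Theta_2 .
\end{equation}
Here $\lambda\in\bZ$, $\xi\in A^m(Y\times Y)$, and $\Theta_1$, $\Theta_2$ are supported on $\Delta\times X$, $X\times\Delta$ respectively.

Let $L\subseteq H^m(X;\bQ)$ be the span of $H_X^r$ and of the $r$-dimensional components of $\Delta$, and put $V:=L^\perp$. Take $v,w\in V\otimes\bC$, and evaluate the class $v\times w\in H^{2m}(X\times X;\bC)$ on (\ref{dec}). Since $\dim\Delta\leq r$, the group $H_m(\Delta;\bZ)$ is generated by the $r$-dimensional components. So $v$ and $w$ restrict to zero on $\Delta$, and $\Theta_1$, $\Theta_2$ contribute nothing. Neither does $\xi$, because its K\"unneth component of bidegree $(m,m)$ is a multiple of $H_Y^r\otimes H_Y^r$. We get
\begin{equation}\label{scalar}
\langle v\times w,\Theta\rangle=\lambda\,(v\cdot w).
\end{equation}

Let $\overline K$ be the algebraic closure of $K$ in $\bC$. Each connected component of the Hilbert scheme of $X$ has a $\overline K$-point, and the cycle class is constant on it. So $NS_r(X)$ is generated by subvarieties defined over $\overline K$. Let $S_1$ be one of them, and let $S_1,\dots,S_n$ be its conjugates over $K$. The cycle $\Theta:=\sum_j S_j\times S_j$ is defined over $K$, and (\ref{scalar}) reads
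\begin{equation}\label{squares}
\sum_{j=1}^n(v\cdot S_j)(w\cdot S_j)=\lambda\,(v\cdot w)\qquad\text{for all } v,w\in V\otimes\bC .
\end{equation}
By duality there are $v\in H^{i,m-i}(X)$ and $w\in H^{m-i,i}(X)$ with $v\cdot w\neq0$. As $i\neq r$, these classes are orthogonal to all algebraic classes. Hence they lie in $V\otimes\bC$, and (\ref{squares}) gives $\lambda=0$. Now take $v=w\in V$ in (\ref{squares}). A sum of squares of rational numbers vanishes only if each term does, so $v\cdot S_1=0$ for all $v\in V$. Thus the class of $S_1$ lies in $V^\perp=L$.
\end{proof}

The next two lemmas serve to pass from $\bQ$ to $\bZ$.

\begin{lemma}\label{lattice}
Let $X\subset Y$ be a smooth divisor of degree $d$, and let $C_1,\dots,C_n\subset X$ be $r$-dimensional subvarieties which, together with $H_X^r$, span $NS_r(X)\otimes\bQ$. Suppose that for each $j$ there are a smooth divisor $X'$ of degree $d$ containing $C_1\cup\dots\cup C_n$, and a class $\gamma_j\in H_m(X';\bZ)$, such that
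$$
\gamma_j\cdot C_j=1,\qquad \gamma_j\cdot C_l=0\ \text{ for } l\neq j,\qquad \gamma_j\cdot H_{X'}^r=0 .
$$
Then $H_X^r,C_1,\dots,C_n$ is a basis of $NS_r(X)$.
\end{lemma}

\begin{proof}
The smooth divisors of degree $d$ containing $C_1\cup\dots\cup C_n$ form a smooth projective family over a connected base. Parallel transport preserves the intersection pairing. It also preserves the classes of $H^r$ and of the $C_l$, because they come from the total space. So we may assume $X'=X$ for all $j$. Let $\alpha=b_0H_X^r+\sum b_lC_l$ be an integral class, with $b_0,\dots,b_n\in\bQ$. Then $b_j=\gamma_j\cdot\alpha$ for $j\geq1$, and $b_0=\gamma_0\cdot(\alpha-\sum b_lC_l)$. Hence all the coefficients are integers, and they vanish if $\alpha=0$. Since $H^m(X;\bZ)$ is torsion free, this proves the claim.
\end{proof}

\begin{lemma}\label{sphere}
Let $q_t$, for real $t$ near $0$, be complex valued functions on a fixed neighbourhood of $\Sigma$, of class $C^\infty$ in $(t,s,x,y)$, with $q_0=q$. For small $t$ the set $\{q_t=0\}$ contains an embedded $m$-sphere $\Sigma_t$, close to $\Sigma$, on which $y$ has exactly two zeros, both nondegenerate. They are the points $(s_\pm,0,0)$, where $s_\pm$ is the unique zero of $q_t(s,0,0)$ near $\pm1$.
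\end{lemma}

\begin{proof}
For $\zeta\in\Sigma$ and $c\in\bC$ we have $q(c\zeta)=c^2-1$. By the implicit function theorem and the compactness of $\Sigma$, for small $t$ the equation $q_t(c\zeta)=0$ has a unique solution $c=c(t,\zeta)$ near $1$, which is $C^\infty$ in $(t,\zeta)$. Let $\Sigma_t$ be the image of $\zeta\mapsto c(t,\zeta)\zeta$. This map is close to the inclusion, hence an embedding, and it multiplies $y$ by the nowhere vanishing function $c$.
\end{proof}

The last lemma is only needed to unwind the smoothness assumptions. It is known (compare with \cite{FOV}, Proposition 4.2.6, and with the proof of Theorem 1.2 in \cite{DGF2}), and we include a proof for completeness.

\begin{lemma}\label{sing}
Let $g_0,\dots,g_l$ be equations of smooth divisors in $Y$, of pairwise distinct degrees $k_0,\dots,k_l$. Then the set $B$ of their common zeros at which $dg_0,\dots,dg_l$ are linearly dependent has dimension $\leq l-1$.
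\end{lemma}

\begin{proof}
For $l=0$ the set $B$ is empty. Let $l\geq1$ and suppose $\dim B\geq l$. By induction, the points of $B$ where some $l$ of the differentials are dependent form a closed set of dimension $\leq l-2$. Cutting $B$ with general hyperplanes, we find an integral projective curve $C\subseteq B$ which misses this set. At each point of $C$ there is, up to scalars, a unique relation among the $dg_j$, and none of its coefficients is zero. So the kernel of $(dg_j):\bigoplus_j\oc_C(-k_j)\to T^*Y|_C$ is a line bundle which projects isomorphically onto every summand. This is impossible, as $k_0\neq k_1$.
\end{proof}

\begin{remark}\label{smooth}
Let $Z$ and $d$ be as in Theorem \ref{thm1}. Then {\it $\dim Z\leq r$, the scheme $Z$ is smooth at the general point of each $Z_j$, and the general divisor of degree $d$ containing $Z$ is smooth}. This goes back to \cite{KA} and \cite{OS}, and follows from Lemma \ref{sing} in this way. Let $Z^{(c)}$ be the set of points where $T_pZ$ has codimension $c$ in $T_pY$. Applying the lemma to $c+1$ smooth divisors of distinct degrees containing $Z$, we get $\dim Z^{(c)}\leq c-1$. At the general point of a component of dimension $n$ we therefore have $n+1\leq c\leq 2r+1-n$. So $n\leq r$, and $\dim T_pZ=r$ if $n=r$. Finally, a singularity at a given point of $Z^{(c)}$ imposes $c>\dim Z^{(c)}$ conditions on $H^0(Y,\ic_{Z,Y}(d))$. Hence the general divisor is smooth along $Z$, and it is smooth elsewhere by Bertini's Theorem.
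\end{remark}

\section{Proof of the two theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $F$ be an equation of $X$. By Remark \ref{smooth} we may apply Lemma \ref{rational}, taking for $T$ the support of $Z$. So $H_X^r,Z_1,\dots,Z_\rho$ span $NS_r(X)\otimes\bQ$, and it remains to construct the classes $\gamma_j$ of Lemma \ref{lattice}.

Fix a general point $p\in Z_j$ and a linear form $e$ with $e(p)\neq0$. We regard forms as functions near $p$ by setting $e=1$. Since $Z$ is smooth of codimension $r+1$ at $p$, and $\ic_{Z,Y}(d-1)$ is globally generated, there are $g_0,\dots,g_r\in H^0(Y,\ic_{Z,Y}(d-1))$ and linear forms $a_1,\dots,a_r$ which together are local coordinates on $Y$ centred at $p$. Take a coordinate ball $U$ which misses $\{e=0\}$ and the other components of $Z$, and in which $Z=\{g_0=\dots=g_r=0\}$. Choose a linear form $a_0$ vanishing at $p$, with $da_0=dg_0$ at $p$, and put
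$$
F_t:=(a_0-2te)\,g_0+\sum_{l=1}^r a_lg_l+t^3F\ \in\ H^0(Y,\ic_{Z,Y}(d)).
$$
Since $t^{-3}F_t\to F$ as $t\to\infty$, the divisor $X_t:=\{F_t=0\}$ is smooth for all but finitely many $t$. For small real $t\neq0$ rescale the coordinates by
$$
g_0=t(s+1),\qquad a_l=tx_l,\qquad g_l=ty_l\qquad(1\leq l\leq r).
$$
On a bounded neighbourhood of $\Sigma$ we have $a_0=t(s+1)+O(t^2)$. So $q_t:=t^{-2}F_t$ extends analytically to $t=0$, with $q_0=(s-1)(s+1)+\sum x_ly_l=q$. Lemma \ref{sphere} gives a sphere $\Sigma_t\subset X_t\cap U$.

In the new coordinates $Z=\{s=-1,\ y=0\}$ and $p=(-1,0,0)$. As $p\in X_t$, one of the two zeros of $y$ on $\Sigma_t$ is $p$. The other one has $s$ near $1$, so it is not on $Z$. Since the zero at $p$ is nondegenerate and $y$ vanishes on $Z$, the sphere $\Sigma_t$ meets $Z_j$ only at $p$, transversally in $X_t$. Being contained in $U$, it misses the other $Z_l$ and a hyperplane. With a suitable orientation, its class is the required $\gamma_j$.
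\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $F,g_1,\dots,g_r$ be equations of $X,G_1,\dots,G_r$, and put $T:=G_1\cap\dots\cap G_r$ and $\Delta:=X\cap T$. The divisor $X$ is smooth and $\Delta$ has pure dimension $r$, because these are open conditions satisfied by $G_0$. By Lemma \ref{sing} we have
\begin{equation}\label{dims}
\dim\mathrm{Sing}\,T\leq r-2\qquad\text{and}\qquad\dim\mathrm{Sing}\,\Delta\leq r-1 .
\end{equation}
In particular $C_1+\dots+C_\omega=k_1\cdots k_r\,H_X^r$. By Lemma \ref{rational}, the classes $H_X^r,C_1,\dots,C_{\omega-1}$ span $NS_r(X)\otimes\bQ$. It remains to construct the classes $\gamma_j$ of Lemma \ref{lattice}, for $j<\omega$.

Choose general forms $a_l$ of degree $d-k_l$, for $1\leq l\leq r$. By (\ref{dims}) and Bertini's Theorem, $\Gamma:=T\cap\{a_1=\dots=a_r=0\}$ is a smooth complete intersection curve, hence connected. It meets $X$ transversally, at smooth points of $\Delta$, and it meets every $C_l$. Pick $p_+\in\Gamma\cap C_j$, $p_-\in\Gamma\cap C_\omega$, and a linear form $e$ which is nonzero at both points. A thin neighbourhood of a suitable arc in $\Gamma$ from $p_-$ to $p_+$ is an open disc $D$ which misses $\{e=0\}$ and the remaining points of $\Gamma\cap X$. As before we set $e=1$. The Riemann Mapping Theorem, followed by an affine map, gives a coordinate $s$ identifying $D$ with a round disc in $\bC$, with $s(p_\pm)=\pm1$. Then $F|_D=u(s)(s^2-1)$, where $u$ is holomorphic and nowhere zero.

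Extend $s$ to a tubular neighbourhood of $D$ in $Y\setminus\{e=0\}$ by means of a $C^\infty$ retraction, and put $x_l:=a_l/u(s)$ and $y_l:=g_l$. The map $(s,x,y)$ is injective on $D$, and it is a local diffeomorphism along $D$. Hence it restricts to a $C^\infty$ chart of $Y\setminus\{e=0\}$, whose image is a neighbourhood of the segment $[-1,1]\times\{0\}\times\{0\}$. In this chart write $F=u(s)f(s,x,y)$, so that $f(s,0,0)=s^2-1$. Now put
$$
F_t:=\sum_{l=1}^r a_lg_l+t^2F .
$$
For all but finitely many $t$ the divisor $X_t:=\{F_t=0\}$ is smooth, and $X_t\cap T=\Delta$. For small real $t\neq0$ replace $(x,y)$ by $(tx,ty)$ and divide by $t^2u(s)$. The equation of $X_t$ becomes
$$
q_t:=\sum_{l=1}^r x_ly_l+f(s,tx,ty)=0 .
$$
We have $q_0=q$ and $q_t(s,0,0)=s^2-1$. By Lemma \ref{sphere} there is a sphere $\Sigma_t\subset X_t\setminus\{e=0\}$ which meets $\Delta=X_t\cap\{y=0\}$ only at $p_+$ and $p_-$, transversally in $X_t$. The point $p_+$ lies only on the component $C_j$, and $p_-$ only on $C_\omega$. So, with a suitable orientation, the class of $\Sigma_t$ is the required $\gamma_j$ for $C_1,\dots,C_{\omega-1}$.
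\end{proof}

\end{document}
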